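\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjNRS}{Conjecture (NRS)}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}[1]{\mathfrak S_{#1}}
\newcommand{\alt}[1]{\mathfrak A_{#1}}
\newcommand{\IB}[2]{\mathrm{Irr}_{#1'}(B_{#1}(#2))}
\newcommand{\type}[1]{\mathrm{#1}}
\newcommand{\tw}{{}^2\!}

\title[Character degrees in principal blocks: a short proof]{Character degrees in principal blocks for distinct primes: a short proof}
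\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ and $q$ be distinct prime divisors of the order of a finite group~$G$. Bartelt proved that the principal $p$-block and the principal $q$-block of $G$ share a non-trivial irreducible character of degree prime to $pq$ if $G$ is symmetric, alternating, or simple of Lie type $\type A$, $\type B$ or $\type C$ in characteristic other than $p$ and $q$. We give a short proof in which, for each prime, the removal of a single hook settles both the block and the degree. The argument also covers the remaining classical types $\type D$ and $\tw\type D$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group. For a prime $p$, write $B_p(G)$ for its principal $p$-block and $\IB pG$ for the set of irreducible characters in this block whose degree is prime to~$p$. Navarro, Rizo and Schaeffer Fry expect that comparing these sets for two primes gives information on the Sylow subgroups of $G$.

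\begin{conjNRS}\cite[Conjecture A]{NRS}
Let $p\neq q$ be primes. If the trivial character $1_G$ is the only element of $\IB pG\cap\IB qG$, then some Sylow $p$-subgroup of $G$ centralizes a Sylow $q$-subgroup of $G$.
\end{conjNRS}

They reduce the conjecture to almost simple groups and prove it when one of the primes is~$2$ \cite[Theorem D]{NRS}. For arbitrary primes, Bartelt obtained the following result. The purpose of this paper is to give a short proof of it.

\begin{thmalph}[{\cite[Theorem A]{Bar}}]\label{thm:A}
Let $G$ be
\begin{enumerate}[\rm(a)]
\item a symmetric group $\sym n$ with $n\geq3$, or
\item an alternating group $\alt n$ with $n\geq4$, or
\item a finite simple group of type $\type A_{n-1}$, $\tw\type A_{n-1}$ or $\type B_n$ with $n\geq2$, or $\type C_n$ with $n\geq3$.
\end{enumerate}
Let $p\neq q$ be primes dividing $|G|$, different from the defining characteristic in case~{\rm(c)}. Then $\IB pG\cap\IB qG\neq\{1_G\}$. In particular, Conjecture {\rm(NRS)} holds in these cases.
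\end{thmalph}

A small addition to the proof settles the classical types left open in \cite{Bar}. It is not needed for Theorem~\ref{thm:A}.

\begin{thmalph}\label{thm:B}
The conclusion of Theorem~\ref{thm:A} also holds if $G$ is a finite simple group of type $\type D_n$ or $\tw\type D_n$ with $n\geq4$, and $p\neq q$ are non-defining primes dividing $|G|$.
\end{thmalph}

Theorem~\ref{thm:A} combines a condition on blocks with a condition on degrees. The first was studied on its own in \cite{BMO} and \cite{BLP}, the second by Giannelli, Schaeffer Fry and Vallejo \cite{GSV}. For $\sym n$, the latter authors build a partition from the leading terms of the $p$-adic and $q$-adic expansions of $n$. Bartelt remarks that their characters lie in both principal blocks. Giannelli, Mart\'inez and Vallejo give a detailed proof along these lines for $\alt n$ \cite[Section 2]{GMV}, with several subcases when the partition is $(1^n)$.

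For the classical groups, \cite{Bar} takes another route, which extends that of \cite{NRS}. A modified $p$-adic expansion of $n$ is cut at a place depending on $q$. This leads to six cases, with four subcases in types $\type B$ and $\type C$, and the resulting degrees are computed and analysed by means of cyclotomic polynomials.

Our strategy is as follows. The degree formulas attach an integer to each hook of a partition or symbol. Among the hooks of the label of $1_G$, choose one whose integer is divisible by the highest power of $p$. Suppose that another label agrees with the label of $1_G$ after one hook of this kind has been removed from each. Then its character lies in $\IB pG$ (Lemmas~\ref{lem:peak} and~\ref{lem:peaksymbol}). The chosen hook can be taken longer than $n/2$, and this leaves room for a label that works for $p$ and $q$ at once. No expansion of $n$ and no cyclotomic polynomial is needed, and no character degree has to be computed.

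Several ingredients come from earlier work. For $\sym n$ our partition is exactly that of \cite[proof of Theorem 2.8]{GSV}. The self-conjugate partitions we use for $\alt n$ also occur in \cite{GSV} for special values of $n$. Our symbols in types $\type B$ and $\type C$ have the shapes considered in \cite{Bar}, with other parameters. Counting hooks to find the $p$-part of a degree is classical, see Macdonald \cite{Mac} and, for symbols, Olsson \cite{Ols}. What we add is the choice of hook just described, which carries the idea of \cite{GSV} over to all classical groups, and a single halving step that replaces the subcases for $\alt n$. We assume only standard facts on labels, degrees and blocks, each stated where it is first needed.

Section~\ref{sec:1} treats symmetric and alternating groups, and Section~\ref{sec:2} the classical groups. Throughout, $\N=\{0,1,2,\dots\}$ and $\nu_p$ is the $p$-adic valuation.

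\section{Symmetric and alternating groups}\label{sec:1}

\subsection{Background}\label{sec:background}

Our reference is \cite{JK}. We write the parts of a partition in decreasing order, use exponents for repeated parts, and omit parts equal to zero.

A partition $\lambda=(\lambda_1,\dots,\lambda_l)$ is encoded by its \emph{$\beta$-set} $X=\{\lambda_i+l-i\mid 1\leq i\leq l\}$, and $\{0\}\cup(X+1)$ encodes the same partition as $X$. The elements of $X$ are \emph{beads} and those of $\N\setminus X$ are \emph{gaps}. A \emph{hook of length} $h\geq1$ consists of a bead $x$ and a gap $x-h$. It is \emph{removed} by moving the bead into the gap.

For $d\geq1$, call the residue classes modulo $d$ in $\N$ \emph{runners}. Pushing all beads as far down their runners as possible gives the \emph{$d$-core} of $\lambda$. Let $w_d(\lambda)$ be the number of hooks of length divisible by $d$, that is, of hooks whose bead and gap lie on the same runner. We recall the proof of the following standard fact, since it will also be applied to symbols.

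\begin{lemma}\label{lem:abacus}
Removing a hook of length $td$ preserves the $d$-core and lowers $w_d$ by $t$.
\end{lemma}

\begin{proof}
Number the places on the runner concerned by $0,1,2,\dots$, and let its beads occupy the places $x_1<\dots<x_r$. It then carries $\sum_i(x_i-i+1)$ hooks. The removal keeps $r$, lowers $\sum_ix_i$ by $t$, and does not affect the other runners.
\end{proof}

The irreducible characters $\chi^\lambda$ of $G=\sym n$ are labelled by the partitions $\lambda\vdash n$, with $\chi^{(n)}=1_G$. Let $p$ be a prime dividing $|G|$, and put $[h]=h$ and $d_j=p^j$. Then the following hold.
\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P1} For $h,j\geq1$, we have $p^j\mid[h]$ if and only if $d_j\mid h$. Moreover, $d_1\leq n$.
\item\label{P2} The degree $\chi^\lambda(1)$ has the same $p$-part as $[1][2]\cdots[n]/\prod_h[h]$, where $h$ runs over the hook lengths of $\lambda$, with multiplicity.
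\item\label{P3} If $\lambda$ and $(n)$ have the same $d_1$-core, then $\chi^\lambda$ lies in $B_p(G)$.
\end{enumerate}
Here \ref{P2} is the hook formula \cite[2.3.21]{JK} and \ref{P3} is the theorem of Brauer and Robinson \cite[6.1.21]{JK}. We use this notation because the same three statements hold in type $\type A$, for other values of $[h]$ and $d_j$.

The hook lengths of $(n)$ are $1,\dots,n$. Counting, for each $j$, the factors in \ref{P2} that are divisible by $p^j$, we obtain
\begin{equation}\label{eq:val}
\nu_p(\chi^\lambda(1))=\sum_{j\,:\,d_j\leq n}\bigl(w_{d_j}((n))-w_{d_j}(\lambda)\bigr).
\end{equation}

\subsection{Almost hook partitions}

\begin{definition}
Let $1\leq K\leq n$. A partition $\lambda\vdash n$ is \emph{$K$-linked} if removing a suitable hook of length $K$ from it leaves $(n-K)$.
\end{definition}

Since $(n)$ is itself $K$-linked, Lemma~\ref{lem:abacus} gives:
\begin{equation}\label{eq:linked}
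\parbox{0.8\textwidth}{If $\lambda$ is $K$-linked and $d\mid K$, then $\lambda$ and $(n)$ have the same $d$-core, and $w_d(\lambda)=w_d((n))$.}
\end{equation}

For $n\geq2$ and $1\leq L\leq K\leq n$ with $K+L>n$, define a partition of $n$ by
\[
\lambda(K,L)=\lambda(L,K)=
\begin{cases}
(n-L,\ n-K+1,\ 1^{K+L-n-1})&\text{if }K>L,\\
(n-K,\ 1^K)&\text{if }K=L.
\end{cases}
\]
It is never $(n)$, and it equals $(1^n)$ only if $K,L\geq n-1$.

\begin{lemma}\label{lem:almosthook}
The partition $\lambda(K,L)$ is both $K$-linked and $L$-linked.
\end{lemma}

\begin{proof}
If $K=L$, remove the hook formed by the last $K$ parts. If $K>L$, put $m=K+L-n$. The $\beta$-set is then $\{1,\dots,m-1,L,K\}$. Moving the bead $K$ to $0$ gives $\{0,\dots,m-1,L\}$, which encodes $(L-m)=(n-K)$. Moving $L$ to $0$ likewise gives $(n-L)$.
\end{proof}

\subsection{Peaks}

\begin{definition}
An integer $K\in\{1,\dots,n\}$ is a \emph{$p$-peak} if $\nu_p([K])\geq\nu_p([h])$ for all $1\leq h\leq n$. By \ref{P1}, this means that every $d_j\leq n$ divides $K$.
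\end{definition}

\begin{lemma}\label{lem:peak}
The largest $p$-peak is greater than $n/2$. If $K$ is any $p$-peak and $\lambda\vdash n$ is $K$-linked, then $\chi^\lambda\in\IB pG$.
\end{lemma}

\begin{proof}
If $K\leq n/2$ is a $p$-peak, then so is $2K$. For the second claim, apply \eqref{eq:linked} to each $d_j\leq n$. All terms of \eqref{eq:val} vanish, and $\chi^\lambda$ lies in $B_p(G)$ by \ref{P3}.
\end{proof}

\subsection{Proof of Theorem A for symmetric groups}

\begin{proposition}\label{prop:Sn}
If $p,q\leq n$ are distinct primes, then $\IB p{\sym n}\cap\IB q{\sym n}$ contains a non-trivial character.
\end{proposition}

\begin{proof}
Let $K$ be the largest $p$-peak and $L$ the largest $q$-peak. By Lemma~\ref{lem:peak}, we have $K+L>n$. By Lemmas~\ref{lem:almosthook} and~\ref{lem:peak}, the non-trivial character $\chi^{\lambda(K,L)}$ lies in both sets.
\end{proof}

\subsection{Proof of Theorem A for alternating groups}

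If $\lambda\notin\{(n),(1^n)\}$, the irreducible constituents of the restriction of $\chi^\lambda$ to $\alt n$ are non-trivial. Their degree is $\chi^\lambda(1)/2$ if $\lambda$ is self-conjugate and $\chi^\lambda(1)$ otherwise \cite[2.5.7]{JK}. Moreover, when a character in a principal block is restricted to a normal subgroup, its constituents lie in the principal block \cite[Theorem 9.2]{Nav}.

\begin{proposition}\label{prop:An}
If $n\geq4$ and $p,q\leq n$ are distinct primes, then $\IB p{\alt n}\cap\IB q{\alt n}$ contains a non-trivial character.
\end{proposition}

\begin{proof}
Take $K$ and $L$ as in the previous proof. If $\lambda(K,L)\neq(1^n)$, any constituent of the restriction of $\chi^{\lambda(K,L)}$ will do. So we may assume $K,L\geq n-1$.

We have $K=cp^a$ with $c<p$, where $p^a\geq p$ is the largest power of $p$ not exceeding~$n$. Thus $p$ is the largest prime divisor of $K$, and likewise $q$ is that of $L$. Hence $K\neq L$, so $\{K,L\}=\{n-1,n\}$. Interchanging $p$ and $q$ if necessary, let $K=2t$ be even. Then $2\leq t<L$ and $t+L>n$, so we can form
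\[
\mu=\lambda(t,L)=
\begin{cases}
(t+1,1^t)&\text{if }n=2t+1,\\
(t,2,1^{t-2})&\text{if }n=2t.
\end{cases}
\]
This partition is self-conjugate, $t$-linked and $L$-linked. By Lemma~\ref{lem:peak}, $\chi^\mu\in\IB q{\sym n}$.

If $p$ is odd, then $t$ is a $p$-peak, so $\chi^\mu\in\IB p{\sym n}$ as well. If $p=2$, then $t=2^{a-1}\geq2$, and \eqref{eq:linked} applies to $d_1,\dots,d_{a-1}$. So $\chi^\mu$ lies in $B_2(\sym n)$, and only the term $j=a$ remains in \eqref{eq:val}. This term is at most $\lfloor n/2^a\rfloor=1$, so the integer $\chi^\mu(1)/2$ is odd. In both cases, the constituents of the restriction of $\chi^\mu$ are as required.
\end{proof}

\section{Classical groups of Lie type}\label{sec:2}

\subsection{Background}\label{sec:lie}

Let $G=\mathbf G^F$, where $\mathbf G$ is a simple, simply connected algebraic group and $F$ is a Frobenius endomorphism defining an $\F_Q$-structure on $\mathbf G$. We assume that $G$ has type $\type A$, $\tw\type A$, $\type B$, $\type C$, $\type D$ or $\tw\type D$. In this section, $p$ and $q$ are primes that divide $|G|$ but not~$Q$.

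The unipotent characters of $G$ are trivial on the centre $\mathbf Z(G)$, and those in $B_p(G)$ lie in $B_p(G/\mathbf Z(G))$ when viewed as characters of the quotient \cite[Lemma 17.2]{CE04}. To prove Theorems~\ref{thm:A}(c) and~\ref{thm:B}, it therefore suffices to find a non-trivial unipotent character in $\IB pG\cap\IB qG$.

If $Q$ is odd, every unipotent character of $G$ lies in $B_2(G)$ \cite[Theorem 21.14]{CE04}. So the block condition has to be checked only for odd primes.

\subsection{Proof of Theorem A in type A}

Let $G=\mathrm{SL}_n(Q)$ and $\eps=1$, or $G=\mathrm{SU}_n(Q)$ and $\eps=-1$, where $n\geq2$. The unipotent characters $\chi^\lambda$ of $G$ are labelled by the partitions of $n$, with $\chi^{(n)}=1_G$.

\begin{proposition}\label{prop:A}
In types $\type A_{n-1}$ and $\tw\type A_{n-1}$, the set $\IB pG\cap\IB qG$ contains a non-trivial unipotent character.
\end{proposition}

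\begin{proof}
Put $[h]=|(\eps Q)^h-1|$, and let $d_j$ be the multiplicative order of $\eps Q$ modulo $p^j$. Then \ref{P1} holds, as $|G|$ is a power of $Q$ times $[2]\cdots[n]$. The degree $\chi^\lambda(1)$ is a power of $Q$ times the quotient in \ref{P2} \cite[Section 4.3]{GM}. For $p=2$, \ref{P3} was recalled above. For odd $p$, it holds for $\mathrm{GL}_n(Q)$ and $\mathrm{GU}_n(Q)$ by \cite[(5D), (7A)]{FS82}, and it passes to $G$ by restriction. The same applies to $q$.

The proofs of Lemma~\ref{lem:peak} and Proposition~\ref{prop:Sn} use only \ref{P1}--\ref{P3}. So $\chi^{\lambda(K,L)}$ is as required, where $K$ is the largest $p$-peak and $L$ the largest $q$-peak.
\end{proof}

\subsection{Proof of Theorem A in types B and C}\label{sec:BC}

We regard a \emph{symbol} $\binom{X_+}{X_-}$ as a finite set $\Lambda$ of beads in $\N\times\{\pm1\}$, with a bead at $(x,\pm)$ for each $x\in X_\pm$. The other positions are gaps, and $x$ is the \emph{level} of $(x,\pm)$. Let $N$ be the number of beads, $s$ the sum of their levels, and $D$ the number of \emph{full} levels, meaning levels with two beads. The \emph{rank} of $\Lambda$ is $s-\lfloor(N-1)^2/4\rfloor$, and its \emph{defect} is $\bigl||X_+|-|X_-|\bigr|$.

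\emph{Equivalence} of symbols is generated by two operations: changing all signs, and deleting a full level $0$ while lowering all other levels by one. Up to a change of all signs, each class contains exactly one symbol whose level $0$ is not full.

For $h\geq1$ and $\gamma=\pm1$, a \emph{hook of type $(h,\gamma)$} consists of a bead $(x,\sigma)$ and a gap $(x-h,\sigma\gamma)$. In the usual terminology this is an $h$-hook if $\gamma=1$ and an $h$-cohook if $\gamma=-1$. It is removed by moving the bead into the gap, which keeps $N$ and lowers the rank by $h$. Removing hooks of type $(d,\delta)$ for as long as possible gives the \emph{$(d,\delta)$-core}. Hooks, their types and their removal are compatible with equivalence.

If $X_+\neq X_-$, the \emph{factors} of $\Lambda$ are the integers $Q^h-\gamma$, one for each hook of type $(h,\gamma)$, together with $\lfloor(N-1)/2\rfloor-D\geq0$ copies of the integer $2$. Let $\pi(\Lambda)$ be their product.

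Now let $G$ be of type $\type B_n$ or $\type C_n$, with $n\geq2$. We use the following facts.
\begin{enumerate}[label=\rm(S\arabic*)]
\item\label{S1} The unipotent characters $\chi^\Lambda$ of $G$ are labelled by the classes of symbols of rank $n$ and odd defect. The label of $1_G$ is $\Lambda_0=\{(n,+)\}$. See \cite[Theorem 8.2]{Lus}.
\item\label{S2} Up to powers of $Q$, we have $|G|=\pi(\Lambda_0)$ and $\chi^\Lambda(1)=\pi(\Lambda_0)/\pi(\Lambda)$. See \cite{Ols} or \cite[Proposition 4.4.17]{GM}.
\item\label{S3} Let $p$ be odd, and let $d\geq1$ be minimal such that $Q^d\equiv\delta\pmod p$ for some $\delta=\pm1$. If $\Lambda$ and $\Lambda_0$ have equivalent $(d,\delta)$-cores, then $\chi^\Lambda$ lies in $B_p(G)$. See \cite[Theorem 4.4]{CE94} together with \cite[Section 3]{BMM}; for odd $Q$ this goes back to \cite{FS89}.
\end{enumerate}
The symbol $\Lambda_0$ has one hook of each type $(h,\pm)$ with $1\leq h\leq n$, and all its factors come from hooks.

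\begin{definition}\label{def:symbol}
Let $(K,\alpha)$ be the type of a hook of $\Lambda_0$. It is a \emph{$p$-peak} if $\nu_p(Q^K-\alpha)$ is maximal among all such types. A symbol $\Lambda$ is \emph{$(K,\alpha)$-linked} if $\Lambda$ and $\Lambda_0$ become equivalent after a suitable hook of type $(K,\alpha)$ is removed from each.
\end{definition}

A linked symbol has rank $n$ and an odd number of beads, so it labels a unipotent character of $G$.

\begin{lemma}\label{lem:peaksymbol}
If $(K,\alpha)$ is a $p$-peak and $\Lambda$ is $(K,\alpha)$-linked, then $\chi^\Lambda\in\IB pG$.
\end{lemma}

\begin{proof}
Let $f_j(\Lambda)$ be the number of factors of $\Lambda$ divisible by $p^j$. By \ref{S2},
\[
0\leq\nu_p(\chi^\Lambda(1))=\sum_{j\geq1}\bigl(f_j(\Lambda_0)-f_j(\Lambda)\bigr).
\]
If $p^j\nmid Q^K-\alpha$, then $f_j(\Lambda_0)=0$, because $(K,\alpha)$ is a $p$-peak. For the degree, it thus suffices to show that $f_j(\Lambda)=f_j(\Lambda_0)$ whenever $p^j\mid Q^K-\alpha$.

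Suppose first that $p^j>2$. Let $d\geq1$ be minimal such that $Q^d\equiv\delta\pmod{p^j}$ for some $\delta=\pm1$. As $1\not\equiv-1\pmod{p^j}$, we have $p^j\mid Q^h-\gamma$ if and only if $(h,\gamma)=(td,\delta^t)$ for some $t\geq1$. Split $\N\times\{\pm1\}$ into the runners
\[
(x,\sigma),\ (x+d,\sigma\delta),\ (x+2d,\sigma\delta^2),\ \dots\qquad(0\leq x<d,\ \sigma=\pm1).
\]
Then $f_j$ counts the hooks whose bead and gap lie on the same runner, and the $(d,\delta)$-core is obtained by pushing all beads down their runners. Removing a hook of type $(K,\alpha)$ moves a bead $K/d$ places down its runner. By the proof of Lemma~\ref{lem:abacus}, this lowers the count by $K/d$ and preserves the core. Hence $f_j(\Lambda)=f_j(\Lambda_0)$, and $\Lambda$ and $\Lambda_0$ have equivalent $(d,\delta)$-cores.

Suppose now that $p^j=2$. Then $Q$ is odd and every factor is even. A bead of level $x$ has $2x$ positions at lower levels, and $\binom N2-D$ pairs of beads lie at different levels. So $\Lambda$ has $2s-\binom N2+D$ hooks. Writing $N=2r+1$, we have $s=n+r^2$, and therefore
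\begin{equation}\label{eq:count}
f_1(\Lambda)=2s-\binom N2+\Bigl\lfloor\frac{N-1}2\Bigr\rfloor=2n=f_1(\Lambda_0).
\end{equation}

Thus $p\nmid\chi^\Lambda(1)$. For the block we may assume that $p$ is odd. As $p$ divides $|G|$, it divides $Q^K-\alpha$. So the statement on cores above holds for $j=1$, and \ref{S3} applies.
\end{proof}

For $m\geq1$, let $\Gamma_m$ be the set of all positions of level less than $m$, except $(0,+)$.

\begin{proposition}\label{prop:BC}
In types $\type B_n$ and $\type C_n$, the set $\IB pG\cap\IB qG$ contains a non-trivial unipotent character.
\end{proposition}

\begin{proof}
Choose a $p$-peak $(K,\alpha)$ and a $q$-peak $(L,\beta)$ with $K$ and $L$ as large as possible. If $2K\leq n$, then $(2K,+)$ would be a $p$-peak, since $Q^K-\alpha$ divides $Q^{2K}-1$. So $K>n/2$, and likewise $L>n/2$. Thus $m=K+L-n$ satisfies $1\leq m\leq\min(K,L)$. Put
\[
\Lambda=
\begin{cases}
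\Gamma_m\cup\{(K,\alpha),(L,\beta)\}&\text{if }K\neq L,\\
\Gamma_m\cup\{(K,+),(K,-)\}&\text{if }K=L.
\end{cases}
\]
In either case, the bead $(K,\alpha)$ and the gap $(0,+)$ form a hook of type $(K,\alpha)$. After its removal, all levels below $m$ are full and there is one further bead, of level $L$. This is equivalent to a single bead of level $L-m=n-K$. So $\Lambda$ is $(K,\alpha)$-linked, and by symmetry $(L,\beta)$-linked. By Lemma~\ref{lem:peaksymbol}, $\chi^\Lambda$ lies in both sets. It is non-trivial, because level $0$ of $\Lambda$ is not full and $\Lambda$ has $2m+1\geq3$ beads.
\end{proof}

\begin{example}
For $G=\mathrm{Sp}_6(2)$, the factors of $\Lambda_0$ are $1,3,3,5,7,9$. The only $5$-peak is $(2,-)$ and the only $7$-peak is $(3,+)$. We obtain $m=2$ and $\Lambda=\binom{1,\,3}{0,\,1,\,2}$, which labels a character of degree $216$.
\end{example}

\subsection{Proof of Theorem B}

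Let $n\geq4$, and let $G$ be of type $\type D_n$ with $\eps=1$, or of type $\tw\type D_n$ with $\eps=-1$. The classes of symbols with $X_+\neq X_-$, of rank $n$ and of defect congruent to $1-\eps$ modulo $4$, label distinct unipotent characters of $G$. The label of $1_G$ is now
\[
\Lambda_0=\{(n,+),(0,-\eps)\}.
\]
Its hooks have the types $(h,\pm)$ for $1\leq h<n$ and $(n,\eps)$, and again all its factors come from hooks. Statements \ref{S2} and \ref{S3} hold for these symbols, by the references given there. We keep Definition~\ref{def:symbol}.

Removing a hook of type $(K,\alpha)$ changes an even defect by $1-\alpha$ modulo $4$. So a linked symbol with $X_+\neq X_-$ labels a unipotent character of $G$. Lemma~\ref{lem:peaksymbol} holds for such symbols with the same proof. The only change is in \eqref{eq:count}, where now $N=2r$ and $s=n+r(r-1)$, so that both counts equal $2n-1$.

\begin{proposition}\label{prop:D}
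In types $\type D_n$ and $\tw\type D_n$, the set $\IB pG\cap\IB qG$ contains a non-trivial unipotent character.
\end{proposition}

\begin{proof}
Choose $(K,\alpha)$ and $(L,\beta)$ as in the proof of Proposition~\ref{prop:BC}. The doubling argument now gives $K,L\geq n/2$. Put $m=K+L-n$, so that $1\leq m\leq\min(K,L)$ if $K\neq L$, and let
\[
\Lambda=
\begin{cases}
\Gamma_m\cup\{(K,\alpha),(L,\beta),(m,-\eps\alpha\beta)\}&\text{if }K\neq L,\\
\Gamma_{K+1}\cup\{(n,\eps)\}&\text{if }K=L<n,\\
\Gamma_n\cup\{(n,\eps)\}&\text{if }K=L=n.
\end{cases}
\]
The three added beads in the first line are distinct. Indeed, $m=L$ forces $K=n$, hence $\alpha=\eps$ and $-\eps\alpha\beta=-\beta$, and the case $m=K$ is symmetric. So $\Lambda$ always has at least four beads, exactly one of which has level $0$. In particular, $X_+\neq X_-$ and $\Lambda$ is not equivalent to $\Lambda_0$.

Move the bead $(K,\alpha)$ to $(0,+)$. In the three cases, the result is equivalent to
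\[
\{(n-K,\beta),(0,-\eps\alpha\beta)\},\qquad\{(n-K,\eps),(0,-\alpha)\},\qquad\emptyset,
\]
respectively. Each of these is equivalent to $\{(n-K,\alpha),(0,-\eps)\}$: multiply all signs by $\alpha\beta$ in the first case and by $\eps\alpha$ in the second, and use $\alpha=\eps$ in the third. So $\Lambda$ is $(K,\alpha)$-linked, and by symmetry $(L,\beta)$-linked. Now apply Lemma~\ref{lem:peaksymbol}.
\end{proof}

\section*{Conclusion and open questions}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Parts (a) and (b) of Theorem~\ref{thm:A} are Propositions~\ref{prop:Sn} and~\ref{prop:An}. The latter also covers the simple group $\type B_2(2)'\cong\alt6$. Every other simple group in question has the form $G/\mathbf Z(G)$ with $G$ as in Section~\ref{sec:lie}. Hence part (c) follows from Propositions~\ref{prop:A} and~\ref{prop:BC}, and Theorem~\ref{thm:B} from Proposition~\ref{prop:D}.
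\end{proof}

The sporadic groups, the groups of exceptional Lie type and the defining characteristic are treated in \cite[Proposition 3.4, Lemmas 3.5 and 3.6]{NRS}. Together with these results and the classification, Theorems~\ref{thm:A} and~\ref{thm:B} give Conjecture (NRS) for all finite simple groups. The reduction in \cite{NRS} also requires almost simple groups, which we do not treat here. The difficulty there is that an extension of $\chi$ in the principal $p$-block need not lie in the principal $q$-block.

\end{document}
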